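# A SHORT PROOF OF NAU'S THEOREM ON INCOMPLETE PREFERENCES

Claude

*Autonomous unpublished manuscript*

An incomplete preference among horse lotteries that obeys the expected utility axioms and a strong state-independence axiom is represented by a set of probability/utility pairs. This paper gives a short, self-contained proof of that theorem of Nau. One separating hyperplane shows that every agreeing state-dependent utility splits into two agreeing parts, one of which values the consequences as the original does in a prescribed state. An extreme point has no proper splitting, so it values the consequences alike in all states.

**1. Introduction.** A decision maker who cannot rank all acts may still behave like a committee of Bayesians, each with a probability and a utility, which prefers one act to another when its members are unanimous. Standard convex duality almost produces such a committee, but the utilities of its members may depend on the state. The difficulty is to remove this dependence, because products of probabilities and utilities do not form a convex set. Several approaches have been taken:

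1. Seidenfeld, Schervish and Kadane [9] study strict partial orders in the framework of Anscombe and Aumann [1]. They obtain utilities that are almost state-independent.
2. Nau [5, Theorem 4] obtains an exact representation for finitely many states and consequences by strengthening the state-independence axiom. His proof uses two extensions of the preference relation. The first fixes the utilities of the consequences one at a time and yields one agreeing pair. The second adjoins the reverse of a boundary preference, closes the result under the axioms and checks its coherence, so that the first can be applied again.
3. Galaabaatar and Karni [3] obtain a representation of strict preferences from a dominance axiom. They work at a dense set of boundary points where the preference cone has a unique supporting hyperplane. Riella [6] treats weak preferences, and Hara and Riella [4] treat infinite prize spaces.
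4. Zaffalon and Miranda [11] translate preferences into sets of desirable gambles and relate state-independence axioms to the strong product of imprecise probability.

The aim here is to prove Nau's theorem in full, including its converse and its statement about bases, without extending preferences or looking for smooth boundary points. The idea is to dualize the axiom itself. Its dual form says that agreeing utilities can be written as mixtures of a particular kind, and the theorem then follows from the definition of an extreme point.

Only two textbook facts about Euclidean space are used without proof [7, Sections 11 and 18]:

- *Separation.* A point outside a nonempty closed convex set is strictly separated from it by a linear functional. In particular, a closed convex cone is the intersection of the closed half-spaces that contain it and have the origin on their boundary.
- *Minkowski's theorem.* A compact convex set is the convex hull of its extreme points.

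Section 2 sets out the model and the standard state-dependent representation. Section 3 gives the dual form of strong state-independence, Section 4 states the main theorem, and Section 5 compares the argument with earlier ones. All proofs are in the Appendix.

**2. Representation by state-dependent utilities.** The model is that of [5]. There is a finite set $S$ of states and a finite set $\{0,1,\dots,K\}$ of consequences, in which $0$ is to be worst and $1$ best. A *lottery* $X$ assigns a probability distribution $X(s,\cdot)$ over consequences to each state $s$.

The probability of consequence $0$ is determined by the others and will be omitted. Lotteries are then the matrices in
$$\mathcal B=\mathbb R^{S\times\{1,\dots,K\}}$$
with nonnegative entries and row sums at most $1$. A matrix is *constant* if all its rows are equal. The uniform lottery $Z_0$, with all entries $1/(K+1)$, is constant and lies in the interior of the set of lotteries.

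For an event $E\subseteq S$ and $B\in\mathcal B$, let $EB$ be $B$ with the rows outside $E$ set to zero, and write $E_s=\{s\}$. Let $H_c$ be the lottery that gives consequence $c$ for sure, so that $H_0=0$. Put $H_p=pH_1$ for $p\in[0,1]$ and $H_E=EH_1$. The following axioms concern a relation $\succsim$ on lotteries.

A1 (*Quasi order*) $\succsim$ is reflexive and transitive.

A2 (*Mixture-independence*) For all $X,Y,Z$ and $0<\alpha<1$, $X\succsim Y$ if and only if $\alpha X+(1-\alpha)Z\succsim\alpha Y+(1-\alpha)Z$.

A3 (*Continuity*) The set $\{(X,Y):X\succsim Y\}$ is closed.

A4 (*Best and worst*) $H_1\succsim H_c\succsim H_0$ for $c=2,\dots,K$.

A5 (*Nontriviality*) $H_1\succsim H_0$, but not $H_0\succsim H_1$.

A6 (*State-independence*) Let $X,Y$ be constant, and let $H_E\succsim H_p$ for some $p>0$. Then $EX\succsim EY$ implies $FX\succsim FY$ for all events $F$.

The lotteries $EX$ and $EY$ both give consequence $0$ outside $E$. In [5] they may share any common lottery there. This is equivalent, since under A2 a preference depends only on the difference of the two lotteries; see (A.1) below.

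A *state-dependent expected utility* (s.d.e.u.) function, normalized to vanish at consequence $0$, is a matrix $v\in\mathcal B$. It acts on $\mathcal B$ by $U_v(B)=\sum_{s,c}v(s,c)B(s,c)$. Let
$$\mathcal V^{++}=\Big\{v:\ 0\le v(s,c)\le v(s,1)\ \text{for all }s,c,\quad \sum_s v(s,1)=1\Big\}.$$
Write $v_s$ for row $s$ of $v$, and $u_v=\sum_s v_s$ for the utility that $v$ assigns to sure consequences. If $A$ is constant with common row $a$, then
$$U_v(A)=a\cdot u_v,\qquad U_v(E_sA)=a\cdot v_s. \tag{2.1}$$

DEFINITIONS. (i) $v$ is a *probability/utility pair* if $v(s,c)=\pi(s)u(c)$ for some probability distribution $\pi$ and some function $u$. (ii) $v$ *agrees* with $\succsim$ if $U_v(X)\ge U_v(Y)$ whenever $X\succsim Y$. (iii) A set of s.d.e.u. functions *represents* $\succsim$ if $X\succsim Y$ holds exactly when $U_v(X)\ge U_v(Y)$ for all its members $v$. (iv) A family of preferences $\{X_n\succsim Y_n\}$ is a *basis* for $\succsim$ if all the other preferences are deducible from it by the axioms.

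Define the cone of preferred directions and the agreeing set by
$$\mathcal B^*=\{t(X-Y):t>0,\ X\succsim Y\},\qquad \mathcal V=\{v\in\mathcal V^{++}:v\text{ agrees with }\succsim\}.$$
The first result is the usual duality between them, as in [2, 5]. Its proof is included for completeness.

THEOREM 1. *Under* A1–A6, *the set $\mathcal V$ is nonempty, compact and convex, and it represents $\succsim$. Moreover, $B\in\mathcal B^*$ if and only if $U_v(B)\ge0$ for all $v\in\mathcal V$.*

**3. The strong state-independence axiom.** Nau's stronger axiom allows a comparison of constant lotteries to be moved between events even when it is mixed with another comparison.

A6\* (*Strong state-independence*) A6 holds, together with the following. Let $X,Y$ be constant, $X'\succsim Y'$, $H_E\succsim H_p$ with $p>0$, and $H_q\succsim H_F$. If $\alpha\in[0,1)$ and $\beta\in[0,1]$ satisfy $(1-\alpha)\beta q\le(1-\beta)\alpha p$, then
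$$\alpha EX+(1-\alpha)X'\succsim\alpha EY+(1-\alpha)Y'$$
implies
$$\beta FX+(1-\beta)X'\succsim\beta FY+(1-\beta)Y'.$$

The condition on $\beta$ is Nau's odds-ratio bound with denominators cleared. Nau treats A6 as the case $\alpha=\beta=1$ of this implication and uses it as such in his proof. It is listed separately here because that case must apply to every $F$, without the premise $H_q\succsim H_F$. (Otherwise, with two states and $K=1$, the relation represented by $(2,-1)$ and $(-1,2)$ would satisfy the axioms, as neither single-state bet is comparable with any $H_p$. That relation has no representation in $\mathcal V^{++}$.)

The only new instance that is needed has $E=S$, $F=E_s$, $p=q=1$ and $\alpha=\beta=\frac12$. In terms of preferred directions it reads
$$B\in\mathcal B^*,\quad B+A\in\mathcal B^*,\quad A\text{ constant}\quad\Longrightarrow\quad B+E_sA\in\mathcal B^*. \tag{3.1}$$
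The dual of this statement is the key step.

THEOREM 2. *Assume* A1–A5 *and* A6\*. *For every $v\in\mathcal V$ and every state $s$, there are $w,w'\in\mathcal V$ and $\lambda\in[0,1]$ such that*
$$v=\lambda w+(1-\lambda)w'\qquad\text{and}\qquad v_s=\lambda u_w. \tag{3.2}$$

The committee picture explains why (3.2) should be expected. Suppose that $v$ is a weighted average of pairs. Updating the members' weights by Bayes' rule, according to whether or not $s$ occurs, gives two new averages $w$ and $w'$ of the same pairs. These satisfy (3.2), with $\lambda$ the average probability of $s$. Theorem 2 obtains this splitting from the axiom before any committee is known to exist.

**4. Representation by probability/utility pairs.** At an extreme point of $\mathcal V$, (3.2) reduces to $v_s=\lambda u_v$. All rows of $v$ are then multiples of one utility function. This yields Theorem 4 of [5], where $\mathcal V$ is denoted by $\mathcal V^{***}$.

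THEOREM 3 (Nau). *A relation $\succsim$ satisfies* A1–A5 *and* A6\* *if and only if it is represented by the convex hull of a nonempty set of probability/utility pairs in $\mathcal V^{++}$. In that case $\mathcal V$ is such a hull. For any basis $\{X_n\succsim Y_n\}$, it is the convex hull of all the pairs $v\in\mathcal V^{++}$ with $U_v(X_n)\ge U_v(Y_n)$ for every $n$.*

**5. Discussion.** Beyond the standard duality of Theorem 1, the passage from the axioms to probability/utility pairs takes one separation and the definition of an extreme point. This replaces both extension arguments of [5], together with the dominance order and negative orthant on which they rely. The existence of one agreeing pair needs no separate proof, and null states need no separate treatment. The nonconvexity of the set of pairs causes no trouble, because separation is applied to a convex set of splittings.

The closest earlier argument is that of [3]. Indeed, (3.1) is a two-valued, weak-preference form of the dominance axiom used there: a lottery preferred to two constant lotteries is preferred to the lottery that follows one in state $s$ and the other elsewhere. An argument through unique supporting hyperplanes must first establish that those hyperplanes suffice to determine the cone. This takes a density theorem for smooth points or, dually, Straszewicz's theorem on exposed points [7, Theorems 18.6–18.8], and the axiom must then be analyzed at the selected points. The present argument needs no density theorem and reaches every extreme point directly. (The account of [3] is from memory, and no detailed comparison with the proofs in [4, 6, 11] has been made.)

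Both devices used here are classical in other settings. Turning an inequality into a decomposition by separation is the method of Strassen [10]. Splitting an extreme point into two admissible parts is the usual way to show that extreme positive functionals on a commutative algebra are multiplicative [8, Theorem 11.33]. The contribution of this paper is to identify (3.2) as the dual form of Nau's axiom, which makes these devices applicable.

## APPENDIX

PROOF OF THEOREM 1. Suppose that $X-Y=t(X'-Y')$ with $t>0$, and put $\alpha=1/(1+t)$. Then
$$\alpha X+(1-\alpha)Y'=\alpha Y+(1-\alpha)X'.$$
By A2, each of $X\succsim Y$ and $X'\succsim Y'$ is equivalent to weak preference for this lottery over $\alpha Y+(1-\alpha)Y'$. Hence
$$X\succsim Y\iff X-Y\in\mathcal B^*. \tag{A.1}$$

For small $B,B'\in\mathcal B^*$, (A.1) gives $Z_0+B+B'\succsim Z_0+B\succsim Z_0$, so $B+B'\in\mathcal B^*$. Near the origin, $B\in\mathcal B^*$ is equivalent to $Z_0+B\succsim Z_0$, which is a closed condition by A3. Since $\mathcal B^*$ contains $0$ and is invariant under positive scaling, it is a closed convex cone.

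By separation, $\mathcal B^*$ is the intersection of the half-spaces $\{B:U_v(B)\ge0\}$, $v\ne0$, that contain it. By A5 there is at least one. Axioms A4 and A5, with A6 for $E=S$, give $E_sH_1\succsim E_sH_c\succsim E_sH_0$ for all $s$ and $c$. Each such $v$ therefore satisfies $v(s,1)\ge v(s,c)\ge0$ and, being nonzero, has a positive multiple in $\mathcal V$. Conversely, every member of $\mathcal V$ is nonnegative on $\mathcal B^*$.

Thus $\mathcal V$ is nonempty and determines $\mathcal B^*$ as stated, and by (A.1) it represents $\succsim$. It is compact and convex because it is cut out of $\mathcal V^{++}$ by weak linear inequalities. $\square$

PROOF OF THEOREM 2. To verify (3.1), scale $A$ and $B$ by a common positive factor so that $X=Z_0+A$ and $X'=Z_0+B$ are lotteries. Apply A6\* with $Y=Y'=Z_0$, $E=S$, $F=E_s$, $p=q=1$ and $\alpha=\beta=\frac12$, noting that $H_1\succsim H_F$ by Theorem 1. By (A.1), the result is (3.1).

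Now consider
$$T=\{\lambda(w,u_w)+(1-\lambda)(w',0):\ w,w'\in\mathcal V,\ 0\le\lambda\le1\}\subseteq\mathcal B\times\mathbb R^K.$$
This is the convex hull of two compact convex sets, so it is compact and convex. The assertion is that $(v,v_s)\in T$. If not, separation gives $B\in\mathcal B$, $a\in\mathbb R^K$ and $r\in\mathbb R$ such that, for all $w\in\mathcal V$,
$$U_w(B)\ge r,\qquad U_w(B)+a\cdot u_w\ge r,\qquad U_v(B)+a\cdot v_s<r.$$
Since $U_w(H_1)=1$ on $\mathcal V$, replacing $B$ by $B-rH_1$ makes $r=0$. Let $A$ be the constant matrix with row $a$. By (2.1) and Theorem 1, the three inequalities give
$$B\in\mathcal B^*,\qquad B+A\in\mathcal B^*,\qquad B+E_sA\notin\mathcal B^*,$$
contrary to (3.1). $\square$

PROOF OF THEOREM 3. *The axioms imply the representation.* Let $v$ be an extreme point of $\mathcal V$, fix $s$, and apply Theorem 2. Either $\lambda=0$ or, by extremality, $w=v$. In both cases $v_s=\lambda u_v$. Since $u_v(1)=1$, it follows that $\lambda=v(s,1)$. Hence
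$$v(s,c)=v(s,1)\,u_v(c)\qquad\text{for all }s,c,$$
and $v$ is a probability/utility pair. By Minkowski's theorem, $\mathcal V$ is the convex hull of the pairs it contains. By Theorem 1, it is nonempty and represents $\succsim$.

*The representation implies the axioms.* A set and its convex hull represent the same relation, and all the axioms are preserved under intersection of a nonempty family of relations. It is therefore enough to consider the relation represented by a single pair $v(s,c)=\pi(s)u(c)$ in $\mathcal V^{++}$. Axioms A1–A5 hold because $U_v$ is linear and $0\le u(c)\le u(1)=1$.

For constant $X,Y$, put $b=U_v(X-Y)$, so that $U_v(EX-EY)=\pi(E)b$. If $\pi(E)\ge p>0$, then $\pi(E)b\ge0$ implies $\pi(F)b\ge0$. This is A6.

For the rest of A6\*, put $d=U_v(X'-Y')$. The premises give
$$d\ge0,\qquad \pi(E)\ge p,\qquad \pi(F)\le q,\qquad \alpha\pi(E)b+(1-\alpha)d\ge0,$$
and the required conclusion is $\beta\pi(F)b+(1-\beta)d\ge0$. This is clear if $b\ge0$. If $b<0$, then
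$$(1-\alpha)\beta\pi(F)|b|\ \le\ (1-\beta)\alpha\pi(E)|b|\ \le\ (1-\beta)(1-\alpha)d,$$
and division by $1-\alpha$ gives the conclusion.

*Bases.* Suppose that a pair $v\in\mathcal V^{++}$ satisfies $U_v(X_n)\ge U_v(Y_n)$ for every $n$. The relation it represents contains the basis and, as just shown, obeys the axioms. It therefore contains every preference deducible from the basis, so $v\in\mathcal V$. Conversely, every member of $\mathcal V$ satisfies the basis inequalities. The pairs named in the theorem are thus exactly the pairs in $\mathcal V$, and their convex hull is $\mathcal V$. $\square$
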